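\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\G}{\mathcal G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sA}{\mathsf A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{{\rm per}}
\newcommand{\anti}{{\rm anti}}
\newcommand{\und}{\underline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Renewal structure and exact density of interfaces\\ in the $d=1$ Kac--Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising chain with a ferromagnetic Kac potential of range $\ga^{-1}$. For $\beta>1$, zero field and small $\ga$, Cassandro, Merola and Presutti proved that its plus, minus and interface intervals form a renewal process. They found the density of interfaces up to a factor $\exp O(\ga^{-a})$, $a>1/2$. We prove that this density is $K\ga^{1/2}e^{-\beta\bar f/\ga}(1+O(\ga|\log\ga|^C))$, where $\bar f$ is the free energy of the instanton and $K$ is an explicit constant. The same formula determines the law of the intervals and the gap of the transfer matrix. We also extend the renewal property to all $\beta$ and $\ga$ and to bounded magnetic fields, including random fields in both the quenched and the annealed sense.

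\smallskip\noindent MSC: 82B20, 82B44, 60K05.
\end{abstract}

\section{Introduction}

The subject of this paper is the Ising model on $\mathbb Z$ with formal hamiltonian
\begin{equation}\label{H}
H_\ga(\si)=-\frac12\sum_{x\ne y}J_\ga(x,y)\si_x\si_y-\sum_xh_x\si_x,\qquad J_\ga(x,y)=\ga c_\ga J(\ga(x-y)).
\end{equation}
Here $\si_x=\pm1$ and $J$ is an even $C^2$ probability density supported in $[-1,1]$. We set $J_\ga(x,x)=0$ and fix $c_\ga$ by $\sum_yJ_\ga(x,y)=1$. The field $h$ is zero unless stated otherwise, and $\mu_\ga$ denotes the unique DLR measure.

Let $S(m)$ be the entropy of a spin with mean $m$. For $\beta>1$ the mean field free energy $f_\beta(m)=-m^2/2-S(m)/\beta$ has two minimizers $\pm m_\beta$. With $W=f_\beta-f_\beta(m_\beta)$, the coarse graining of Lebowitz and Penrose \cite{LP} leads to the functional\footnote{The factor $1/4$, which corresponds to \eqref{H}, is missing from (1.5) of \cite{CMP}.}
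\[
\mathcal F(m)=\int W(m(r))\,dr+\frac14\iint J(r-r')[m(r)-m(r')]^2\,dr\,dr'.
\]
Its minimum $\bar f$ over profiles joining $-m_\beta$ to $m_\beta$ is the cost of an interface.

Typical configurations alternate between the two phases. Cassandro, Orlandi and Presutti \cite{COP} showed that the lengths of the phases are $\exp\{(\beta\bar f+o(1))/\ga\}$, and that after normalization they become independent and exponential as $\ga\to0$. Cassandro, Merola and Presutti \cite{CMP} proved that for small fixed $\ga$ the sequence of intervals is exactly a renewal process. They located its inverse length scale at $\exp\{-\beta\bar f/\ga+O(\ga^{-a})\}$ for some $a\in(1/2,1)$, which to our knowledge is the best estimate available. They also asked whether the renewal property survives in a random field, a model studied in \cite{COPi,COPV}.

We prove the following.
\begin{itemize}
\item The renewal property holds for every $\beta$, every $\ga$ and every bounded field. For i.i.d.\ fields it holds both for each realization and after averaging over the field.
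\item For $h=0$ and $\beta>1$ the density of interfaces is $K\ga^{1/2}e^{-\beta\bar f/\ga}$, with $K$ explicit and a relative error $O(\ga|\log\ga|^C)$.
\end{itemize}
The first result adapts a known regenerative construction \cite{Lalley,CFF} and gives no uniformity in $\ga$. The second is the main one. We do not optimize the logarithm in it, and we do not obtain sharp asymptotics when $h\neq0$.

Formulas of this kind are predicted by the instanton calculus \cite{Coleman}, and are known when the transfer operator acts on functions of finitely many variables. Bertini, Butt\`a and Di Ges\`u \cite{BBD} obtained sharp asymptotics and a Poisson limit for the interfaces of the $\phi^4_1$ measure. Shapiro \cite{Shapiro} related the Poisson law of instantons to the eigenvalue splitting of double well Schr\"odinger operators. Exponential kernels also admit a reduction to one variable \cite{KUH}, which opens the way to semiclassical methods \cite{Helffer}. No such reduction is available for \eqref{H}. The transfer matrix has size $2^{1/\ga}$ and need not be symmetric, and we do not assume that $J$ is positive definite.

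The intervals are defined in Section \ref{s2} and the results are stated in Section \ref{s3}. Section \ref{s4} outlines the proofs, which occupy the remaining sections and the appendices.

\section{Phase indicators and intervals}\label{s2}

We use the scales of \cite{CMP}. Thus $\ga^{-1}$ is a power of $16$, $\delta^{-1}$ is a power of $2$, and $\zeta>0$. We partition $\mathbb Z$ into \emph{cells} of $\delta\ga^{-1}$ sites, into \emph{blocks} of $\ga^{-1}$ sites, and into \emph{large blocks} of $\ell^+=\ga^{-5/4}$ sites. Each partition refines the next.

Let $I=[m_\beta-\zeta,m_\beta+\zeta]$, and let $\G^\pm$ be the set of block configurations whose average over each cell lies in $\pm I$. A block is \emph{good} if it is in $\G^+\cup\G^-$, and \emph{bad} otherwise. Put $\theta_i=\pm1$ if all blocks of the $i$-th large block are in $\G^\pm$, and $\theta_i=0$ otherwise. Put $\Theta_i=\pm1$ if $\theta_{i-1}=\theta_i=\theta_{i+1}=\pm1$, and $\Theta_i=0$ otherwise.

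\medskip\noindent{\bf Definition.} An \emph{interface} is a maximal run of zeros of $\Theta$ whose two neighbors have opposite signs. The interval between two consecutive interfaces is a \emph{plus} or a \emph{minus interval}, according to the sign of $\Theta$ on it.

\medskip
Positions and lengths of intervals are counted in large blocks. A plus interval and the three intervals after it give a quadruple of lengths $(u_1,u_2,u_3,u_4)$. Whether a plus interval starts at $i$ is decided by the large blocks up to $i+1$.

\section{Main results}\label{s3}

\subsection{Renewal for arbitrary parameters}

A \emph{marking} is a random set of starting points of plus intervals, unbounded in both directions and possibly defined on a larger probability space. The list $\und u$ of quadruples between two successive marks is a \emph{rod}, and $|\und u|$ is its total length.

We speak of a \emph{renewal marking with laws $w_i$} if the following holds: given a mark at $i$, and given all intervals and marks to the left of $i$, the rod starting at $i$ has law $w_i$. Consecutive rods $\und u_1,\dots,\und u_k$ then occur at the positions $y_1,\dots,y_k$ with probability
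\[
\alpha_{y_1}\prod_{j=1}^k w_{y_j}(\und u_j),
\]
where $\alpha_y$ is the probability of a mark at $y$. In the stationary case $w_i=w$ and $\alpha^{-1}=\sum|\und u|w(\und u)$. This is the renewal property of \cite[Theorem 2]{CMP}.

\begin{thm}\label{T1}
Let $\beta,\ga>0$ and $h^*<\infty$. Let $\ell^+\ge\ga^{-1}$ be any integer. Let $\theta$ be any function from the configurations of a large block to $\{0,\pm1\}$ that takes both values $\pm1$.
\begin{itemize}
\item[(a)] For every field with $|h_x|\le h^*$, the DLR measure has a renewal marking. The law $w_i$ depends only on the field to the right of $i$.
\item[(b)] If the $h_x$ are i.i.d.\ and bounded by $h^*$, in particular if they are constant, the DLR measure averaged over $h$ has a stationary renewal marking.
\end{itemize}
In both cases the rod lengths have exponential tails, uniformly in $h$ and $i$.
\end{thm}

\subsection{The density of interfaces}

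From now on $h=0$ and $\beta>1$. We use the following facts from \cite{DOPT1,DOPT2} and \cite[Chapter 8]{Presutti}. The equation
\begin{equation}\label{inst}
m=\tanh(\beta J*m)
\end{equation}
has a smooth, odd, strictly increasing solution $\bar m$, the \emph{instanton}, which converges exponentially to $\pm m_\beta$ at $\pm\infty$. Every solution with these limits is a translate of $\bar m$, and $\bar f=\mathcal F(\bar m)$. Differentiating \eqref{inst} shows that $\bar m'>0$ and that the derivatives of $\bar m$ decay exponentially.

Put $v=1-\bar m^2$, $v_\beta=1-m_\beta^2$ and $\psi=\bar m'/\sqrt v$, and recall that $\beta v_\beta<1$. On $L^2(\mathbb R)$ consider
\[
Af=\beta\sqrt v\,J*(\sqrt vf),\qquad A_0f=\beta v_\beta J*f,
\]
and let $\Pi$ be the orthogonal projection on $\psi$. By Lemma \ref{spec} below, the Fredholm determinant $D=\det[(1-A+\Pi)(1-A_0)^{-1}]$ exists and is positive. Define
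\begin{equation}\label{K}
K=\frac{\|\psi\|}{\sqrt{2\pi D}}\;e^{-\beta J(0)\bar e},\qquad \bar e=\frac12\int\big(m_\beta^2-\bar m\,J*\bar m\big)\,dr,
\end{equation}
where $\|\psi\|$ is the $L^2$ norm. This constant depends only on $\beta$ and $J$. Let $\rho_\ga$ be the mean number of interfaces per site under $\mu_\ga$.

\begin{thm}\label{T2}
Let $\zeta$ be small enough and $\delta$ small enough depending on $\zeta$. There are $c,C>0$ such that the following holds for all small $\ga$.
\begin{itemize}
\item[(a)] The density of interfaces is
\[
\rho_\ga=K\ga^{1/2}e^{-\beta\bar f/\ga}\big(1+O(\ga|\log\ga|^C)\big).
\]
\item[(b)] Condition on any configuration of the large blocks up to $i+1$ for which a plus interval starts at $i$. Then $u_2+u_4\le C$ with probability at least $1-e^{-c/\ga}$. Moreover, for all $y,y'\ge0$,
\[
\big|\Pr\big(\rho_\ga\ell^+u_1>y,\ \rho_\ga\ell^+u_3>y'\big)-e^{-y-y'}\big|\le e^{-c/\ga}.
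\]
\item[(c)] There is a stationary renewal marking in which each plus interval is marked with probability at least $1-e^{-c/\ga}$.
\end{itemize}
\end{thm}

\subsection{Thermodynamics and the transfer matrix}

Let $p_\ga$ be the pressure, and $p^+_\ga$ the pressure restricted to configurations with $\Theta\ge0$. Let $\Lambda_0>|\Lambda_1|\ge\cdots$ be the eigenvalues of the transfer matrix between adjacent blocks.

\begin{thm}\label{T3}
Under the assumptions of Theorem \ref{T2},
\[
\beta(p_\ga-p_\ga^+)=\rho_\ga\big(1+O(e^{-c/\ga})\big),\qquad \ga\log\frac{\Lambda_0}{|\Lambda_1|}=2\rho_\ga\big(1+O(e^{-c/\ga})\big).
\]
\end{thm}

\noindent{\bf Remark.} The renewal parameter of \cite[Theorem 3]{CMP} is $\lambda_\ga=\beta\ell^+(p_\ga-p^+_\ga)$. In \cite[Sections 7 and 8]{CMP} it is shown to equal $e^{-\beta\phi_\ga}$ up to an exponentially small relative error, where $\phi_\ga$ is the free energy of an interface. Their estimate $\phi_\ga=\bar f/\ga+O(\ga^{-a})$ therefore improves to
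\[
\beta\phi_\ga=\frac{\beta\bar f}\ga-\frac34\log\frac1\ga-\log K+O(\ga|\log\ga|^C).
\]
Our proofs do not use the results of \cite{CMP}.

\section{Outline of proofs}\label{s4}

\begin{itemize}
\item In Section \ref{s5} we show that the Markov chain of the blocks rarely leaves $\G^+$, and forgets its starting point while it stays there.
\item In Section \ref{s6} we express the rate of passages between $\G^+$ and $\G^-$ as a ratio of antiperiodic and periodic partition functions, on a circle of only $\log^2\ga^{-1}$ blocks.
\item In Section \ref{s7} we compute this ratio. We separate the position of the instanton, and replace the spin fluctuations by Gaussian variables with a small \emph{relative} error.
\item Theorems \ref{T2} and \ref{T3} are deduced in Section \ref{s8}. Theorem \ref{T1} is proved independently in Section \ref{s9}.
\end{itemize}

\noindent{\bf Notation.} We write
\[
n=\ga^{-1},\qquad b=\ell^+/n,\qquad L=\lceil\log^2n\rceil,\qquad N=nL,
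\]
and always take $n$ large. The positive constants $c,C$ may change from line to line. Outside Section \ref{s9} they depend only on $\beta,J,\zeta,\delta$. The symbol $O^*(x)$ means $O(L^Cx)$, and $O(n^{-\infty})$ means smaller than any power of $1/n$. In particular $e^{-cL}=O(n^{-\infty})$.

Fix $\kappa\in(\beta v_\beta,1)$. We take $\zeta$ so small that $2\zeta<\min(m_\beta/2,1-m_\beta)$ and
\begin{equation}\label{kappa}
\beta\cosh^{-2}(\beta V)\le\kappa\qquad\text{for }|V-m_\beta|\le2\zeta.
\end{equation}
If a bounded function $w\ge0$ satisfies $w\le\kappa J*w+\varepsilon$ on a set $\Omega$, iteration gives
\begin{equation}\label{contr}
w(r)\le\|w\|_\infty\kappa^{\dist(r,\Omega^c)}+\varepsilon/(1-\kappa).
\end{equation}
The same holds on $\mathbb Z$ with $J_\ga$ in place of $J$ and distances measured in units of $n$.

\section{Stability and loss of memory in a phase}\label{s5}

Let $X_i$ be the configuration in the $i$-th block. Only adjacent blocks interact. The transfer matrix is $\mathsf T(s,t)=\exp\{-\beta[\frac12H(s)+H(s,t)+\frac12H(t)]\}$, where $H(s)$ is the energy of a block and $H(s,t)$ the interaction energy. Its Perron eigenvector $\phi$ is invariant under spin flip. Under $\mu_\ga$ the sequence $(X_i)$ is a stationary Markov chain with transition matrix
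\[
P(s,t)=\frac{\mathsf T(s,t)\phi(t)}{\Lambda_0\phi(s)}.
\]
We call $\pi$ its invariant law and $P_s$ its law when started from $s$.

For $k\ge2$, let $Z_k(s,t)$ and $\mu_k^{s,t}$ be the partition function and the Gibbs measure in the blocks $1,\dots,k-1$, with boundary values $s$ in block $0$ and $t$ in block $k$. The bridges of the chain are the measures $\mu_k^{s,t}$, and
\begin{equation}\label{PZ}
P^k(s,t)=\Lambda_0^{-k}g_1(s)g_2(t)Z_k(s,t)
\end{equation}
with $g_1,g_2$ invariant under spin flip. We also allow real boundary values. Let $\bar\G$ be the convex set of $s\in[-1,1]^n$ with all cell averages in $I$.

Write $V_x=\sum_yJ_\ga(x,y)\si_y$. Then $\tilde\si_x=\tanh(\beta V_x)$ is the conditional mean of $\si_x$ given the other spins. The next lemma is a version of an inequality of Chatterjee \cite{Chatterjee}.

\begin{lemma}\label{conc}
Consider a finite volume Gibbs measure with fixed, periodic or antiperiodic boundary conditions. Let $|a_x|\le1$, with $a_x\ne0$ for at most $j$ sites. Then $f=\sum_xa_x(\si_x-\tilde\si_x)$ satisfies $\Pr(|f|>yj)\le2e^{-cy^2j}$ for all $y>0$.
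\end{lemma}

\begin{proof}
Let $f^x$ be $f$ evaluated with $\si_x$ set to $1$. Then $|f-f^x|\le2+2\beta$ and $E[(\si_x-\tilde\si_x)e^{\lambda f^x}]=0$. For $0\le\lambda\le1$ this gives
\[
\frac d{d\lambda}Ee^{\lambda f}=\sum_xa_xE\big[(\si_x-\tilde\si_x)(e^{\lambda f}-e^{\lambda f^x})\big]\le C\lambda jEe^{\lambda f}.
\]
Hence $Ee^{\lambda f}\le e^{C\lambda^2j}$. Since $|f|\le2j$, the exponential Chebyshev inequality for $\pm f$ proves the claim.
\end{proof}

The following Peierls bounds are proved in Appendix \ref{aA}.

\begin{prop}\label{stab}
Let $\delta$ be small enough depending on $\zeta$.
\begin{itemize}
\item[(a)] Under the Gibbs measure in $j\le L$ consecutive blocks, with any boundary condition, all $j$ blocks are bad with probability at most $e^{-(cj-C)n}$.
\item[(b)] Let $s,t\in\bar\G$ and $2\le k\le L$. Then $Z_k(s,-t)\le e^{-cn}Z_k(s,t)$. With $\mu_k^{s,t}$-probability at least $1-e^{-cn}$, all the blocks are in $\G^+$ and $|V_x-m_\beta|\le2\zeta$ at all their sites.
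\end{itemize}
\end{prop}

We fix $M\ge2$, independent of $n$, such that the bound in (a) with $j=M$ is at most $e^{-(\beta\bar f+1)n}$. Let $\hat P$ be the restriction of the matrix $P$ to $\G^+\times\G^+$.

\begin{prop}\label{mix}
\begin{itemize}
\item[(a)] $P(s,\G^+)\ge1-e^{-cn}$ for $s\in\G^+$. From any state, $X_M$ is good with probability at least $1-e^{-cn}$. In particular $\pi(\G^\pm)=\frac12+O(e^{-cn})$.
\item[(b)] For $s,t\in\G^+$ and $L/2\le k\le L$, both $P^k(s,t)$ and $\hat P^k(s,t)$ equal $2\pi(t)(1+O(n^{-\infty}))$.
\item[(c)] There is a measure $\nu$ on $\G^+$, of mass at least $1-e^{-cn}$, with $\hat P^{N}(s,\cdot)\ge\nu$ for all $s\in\G^+$.
\end{itemize}
\end{prop}

\begin{proof}
(a) From any state, one of $X_2,\dots,X_{M+1}$ is good except with probability $e^{-n}$. For $s\in\G^+$, Proposition \ref{stab}(b) and \eqref{PZ} then give
\[
1-P(s,\G^+)\le e^{-n}+\sum_{k=2}^{M+1}\sum_{t\in\G^+}\big[P^k(s,t)\mu_k^{s,t}(X_1\notin\G^+)+P^k(s,-t)\big]\le e^{-n}+2Me^{-cn}.
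\]
The other two claims follow from this, the choice of $M$ and spin flip symmetry.

(b) Let $s,t,t'\in\bar\G$. Run the heat bath dynamics for $\mu_k^{s,t}$ and $\mu_k^{s,t'}$ together, updating the same site with the maximal coupling. A stationary law of this pair is a coupling of the two measures. Under it, $d_x=E|\si_x-\si_x'|$ satisfies
\[
d_x=E|\tanh\beta V_x-\tanh\beta V'_x|\le\kappa\sum_yJ_\ga(x,y)d_y+4e^{-cn},
\]
by \eqref{kappa} and Proposition \ref{stab}(b). Since $d=0$ on the left boundary, \eqref{contr} gives $d_x=O(n^{-\infty})$ in the first block.

Now move $s$ along a segment in $\bar\G$. The derivative of $\log[Z_k(s,t)/Z_k(s,t')]$ is at most $Cn$ times the largest $d_x$ in the first block. Thus, for $s,s',t,t'\in\G^+$,
\[
P^k(s,t)P^k(s',t')=P^k(s,t')P^k(s',t)\big(1+O(n^{-\infty})\big).
\]
Summing over $t'\in\G^+$ and using (a), we get $P^k(s,t)=P^k(s',t)(1+O(n^{-\infty}))$. We multiply by $\pi(s')$ and sum over $s'\in\G^+$:
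\[
\pi(\G^+)P^k(s,t)=\pi(t)\,\mu_\ga(X_0\in\G^+\mid X_k=t)\big(1+O(n^{-\infty})\big).
\]
The measure $\mu_\ga$ is invariant under reflections, so by (a) the conditional probability is $1+O(e^{-cn})$. This proves the claim for $P^k$. The claim for $\hat P^k$ follows from Proposition \ref{stab}(b).

(c) Let $\pi^+=\pi(\cdot\mid\G^+)$. By (a) and (b), $\hat P^L(s,t)=\frac12\pi^+(t)+Q(s,t)$, where $Q\ge0$ has row sums at least $q=\frac12-Le^{-cn}$. Expanding the $n$-th power according to the first use of $\pi^+$,
\[
\hat P^{N}(s,\cdot)\ge\nu:=\frac12\sum_{i=0}^{n-1}q^i\,\pi^+\hat P^{(n-1-i)L}.
\]
By (a), the mass of $\nu$ is at least $1-e^{-cn}$.
\end{proof}

\section{Periodic and antiperiodic partition functions}\label{s6}

A \emph{passage of length $j$} is a string $X_i,\dots,X_{i+j}$ whose ends are good blocks of opposite signs and whose other blocks are bad. Let $\varrho$ be the $\mu_\ga$-probability that a passage ends at $0$, and $\varrho_M$ the same probability for passages of length at most $M$. By the choice of $M$,
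\begin{equation}\label{long}
0\le\varrho-\varrho_M\le e^{-(\beta\bar f+1)n}.
\end{equation}
Let $Z^\per,\mu^\per$ be the partition function and Gibbs measure for configurations with $\si_{x+N}=\si_x$. Let $Z^\anti,\mu^\anti$ be those for $\si_{x+N}=-\si_x$.

\begin{prop}\label{torus}
With $\mu^\per$-probability $1-O(e^{-cn})$, all blocks are good and have the same sign. With $\mu^\anti$-probability $1-O(e^{-cn})$, a period of $L$ blocks contains exactly one passage, its length is at most $M$, and all blocks outside it are good. Moreover
\[
Z^\anti/Z^\per=L\varrho_M\big(1+O(n^{-\infty})\big).
\]
\end{prop}

\begin{proof}
By Proposition \ref{stab}(a), under either measure there are no $M$ consecutive bad blocks, except with probability $Le^{-n}$. On this event a periodic configuration has a good block, and an antiperiodic one has a passage of length at most $M$. Condition on such a block or passage at a given position. The rest of the period is then an interval whose two boundary blocks are good and have the same sign. Proposition \ref{stab}(b) and a union bound over positions and lengths prove the first two claims.

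Next, $Z^\per=\Lambda_0^L\sum_sP^L(s,s)$ and $Z^\anti=\Lambda_0^L\sum_sP^L(s,-s)$. The first claim and Proposition \ref{mix} give
\[
\Lambda_0^{-L}Z^\per=2\sum_{s\in\G^+}2\pi(s)\,\big(1+O(n^{-\infty})\big)=2+O(n^{-\infty}).
\]
Let $Q_j(s,t)$ be the probability that the chain goes from $s$ to $t$ in $j$ steps through bad blocks only. Under $\mu^\anti$, the mean number of passages of length at most $M$ that begin in a period is $1+O(e^{-cn})$. Computing this mean by translation and spin flip invariance, we obtain
\[
\Lambda_0^{-L}Z^\anti\big(1+O(e^{-cn})\big)=2L\sum_{j\le M}\sum_{s,t\in\G^+}Q_j(s,-t)P^{L-j}(t,s).
\]
By Proposition \ref{mix}(b) we may replace $P^{L-j}(t,s)$ by $2\pi(s)$. The right side then becomes $2L\varrho_M$.
\end{proof}

\section{Statistical weight of an interface}\label{s7}

\begin{prop}\label{ratio}
$Z^\anti/Z^\per=LKn^{1/2}e^{-\beta\bar fn}\big(1+O^*(\ga)\big)$.
\end{prop}

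We work with periodic or antiperiodic functions on $\mathbb Z$, with $\ip{\cdot}{\cdot}$ the sum over $N$ consecutive sites. Let $\sJ$ be the convolution with $\ga c_\ga J(\ga x)$, now \emph{including} $x=0$. Since $\si_x^2=1$, using the weight $\exp\frac\beta2\ip\si{\sJ\si}$ multiplies $Z^\per$ and $Z^\anti$ by the same constant, and we do so. The trapezoidal rule gives
\begin{equation}\label{cga}
c_\ga=1+\ga J(0)+O(\ga^2).
\end{equation}

\subsection{Three auxiliary results}

Let $\nabla$ be the discrete gradient, and set
\[
B=(1+n^2\nabla^*\nabla)^{-1},\qquad|\xi|_*^2=\ip\xi{B\xi}.
\]
The symbol of $B$ is $(1+4n^2\sin^2(p/2))^{-1}$. Hence
\begin{equation}\label{B}
0<B\le1,\qquad \tr B\le CL,\qquad B_{xx}\le C\ga.
\end{equation}
Since $J\in C^2$, the kernel of $B^{-1}\sJ$ has bounded $\ell^1$ norm. Together with the Cauchy--Schwarz inequality this gives
\begin{equation}\label{dual}
|\ip\xi{\sJ\xi}|\le C|\xi|_*^2,\qquad|\ip\xi{f(\ga\,\cdot)}|\le C\sqrt N\,\|f\|_{C^1}|\xi|_*,
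\end{equation}
for every $C^1$ function $f$ on $\mathbb R$ that is $L$-periodic or $L$-antiperiodic, as $\xi$ is.

Let $\bar m_L$ be the $L$-antiperiodic function which on $[-L/2,L/2]$ equals $\chi_L\bar m+(1-\chi_L)m_\beta\operatorname{sign}(r)$. Here $\chi_L$ is a smooth cutoff with uniformly bounded derivatives, equal to $1$ for $|r|\le L/2-2$ and to $0$ for $|r|\ge L/2-1$. This function solves \eqref{inst}, and its derivative solves the differentiated equation, up to $O(e^{-cL})$.

Put $g=\bar m_L'/(1-\bar m_L^2)$. For $a\in\mathbb R/2L\mathbb Z$, let $m_a(x)$, $g_a(x)$ and $g_a'(x)$ be the values of $\bar m_L$, $g$ and $g'$ at $\ga x-a$. With $v_a=1-m_a^2$ and $\psi_a=\sqrt{v_a}\,g_a$, define
\[
\sA_a=\beta\sqrt{v_a}\,\sJ\sqrt{v_a}-\ga\|\psi\|^{-2}\psi_a\otimes\psi_a,\qquad \sA_\per=\beta v_\beta\sJ.
\]
These act on antiperiodic and on periodic functions respectively. The next three lemmas are proved in Appendices \ref{aB}, \ref{aC} and \ref{aD}.

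\begin{lemma}\label{loc}
With $\mu^\anti$-probability $1-O(n^{-\infty})$ there is $a_0$ with $|\si-m_{a_0}|_*\le L^3$. With $\mu^\per$-probability $1-O(n^{-\infty})$ we have $|\si\mp m_\beta|_*\le L^3$ for one choice of the sign.
\end{lemma}

\begin{lemma}\label{gauss}
Let $\xi_x$ be $N$ independent centered variables with $|\xi_x|\le2$ and variances $v_x>0$. Let $q$ be a quadratic form and $l$ a linear form such that
\[
|q(\xi)|\le CL|\xi|_*^2,\qquad|l(\xi)|\le C\sqrt{\ga L}\,|\xi|_*.
\]
Suppose that $q(\sqrt v\,y)=\frac12\ip y{\sA y}$ with $\sA$ symmetric and $\|\sA\|\le1-c$. Then
\[
E\big[e^{q+l};\ |\xi|_*\le L^5\big]=\det(1-\sA)^{-1/2}\big(1+O^*(\ga)\big).
\]
\end{lemma}

\begin{lemma}\label{dets}
Uniformly in $a$, the norms of $\sA_a$ and $\sA_\per$ are at most $1-c$, and
\[
\det(1-\sA_a)/\det(1-\sA_\per)=D\big(1+O^*(\ga)\big).
\]
\end{lemma}

\subsection{The position of the instanton}

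We use the collective coordinate method of the instanton calculus \cite{Coleman}. Put $\omega=n^{1/2}\|\psi\|$ and, for antiperiodic $\si$,
\[
\varphi(a)=\omega^{-1}\ip{\si-m_a}{g_a}.
\]
Let $\xi=\si-m_a$. We have $\ga\sum_x(\bar m_L'g)(\ga x-a)=\|\psi\|^2+O^*(\ga)$, the sum being over a period. If $|\xi|_*=O^*(1)$, then \eqref{dual} gives $\omega^{-2}\ip\xi{g_a'}=O^*(\ga^{1/2})$, and so
\begin{equation}\label{jac}
\varphi'(a)=\omega\exp\big\{-\omega^{-2}\ip\xi{g'_a}+O^*(\ga)\big\}.
\end{equation}
Define
\[
\mathcal A(\si)=\{a:|\si-m_a|_*\le L^5\},\qquad\mathcal I(\si)=\frac1{\sqrt{2\pi}}\int_{\mathcal A(\si)}e^{-\varphi(a)^2/2}\varphi'(a)\,da.
\]
We claim that
\begin{equation}\label{one}
\mu^\anti[\mathcal I]=1+O(n^{-\infty}).
\end{equation}
By \eqref{jac}, $0\le\mathcal I\le CL\omega$ for all $\si$. By Lemma \ref{loc} it is therefore enough to consider $\si$ with $|\si-m_{a_0}|_*\le L^3$.

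Let $f=m_a-m_{a_0}$ and $d=\min(1,|a-a_0|)$. Since $\bar m'$ is positive and decays exponentially, $cnd^2\le\ip ff\le Cn|a-a_0|^2$. Also $f$ samples a function of $C^1$ norm at most $Cd$. Using \eqref{dual} with $\xi=f$, and $B\le1$, we get
\[
c\sqrt{n/L}\;d\le|m_a-m_{a_0}|_*\le C\sqrt n\,|a-a_0|.
\]
Hence $\mathcal A(\si)$ contains the interval $|a-a_0|\le L^4\ga^{1/2}$ and is contained in the interval $|a-a_0|\le L^6\ga^{1/2}$. On the larger interval \eqref{jac} applies, so $\varphi'=\omega(1+o(1))$ there. By \eqref{dual}, $|\varphi(a_0)|\le CL^{7/2}$. Thus $\varphi$ maps $\mathcal A(\si)$ injectively onto a set containing $[-L,L]$. It follows that $\mathcal I(\si)=1+O(e^{-L^2/2})$, which proves \eqref{one}.

\subsection{Proof of Proposition \ref{ratio}}

Let $\mathbb P_m$ and $E_m$ refer to independent spins with means $m_x=\tanh z_x$, and let $\xi=\si-m$. We have the identity
\begin{equation}\label{tilt}
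e^{\frac\beta2\ip\si{\sJ\si}}=\mathbb P_m(\si)\exp\Big\{\mathcal S(m)+\ip{\beta\sJ m-z}\xi+\frac\beta2\ip\xi{\sJ\xi}\Big\},
\end{equation}
where $\mathcal S(m)=\sum_xS(m_x)+\frac\beta2\ip m{\sJ m}$.

For $m=m_a$ or $m\equiv m_\beta$, the trapezoidal rule and \eqref{inst} give $\beta\sJ m=c_\ga z+O(\ga^2)$ at each site. The linear term in \eqref{tilt} is thus $(c_\ga-1)\ip z\xi+O(L\ga)$. We also have $\bar f=\bar e-\beta^{-1}\int[S(\bar m)-S(m_\beta)]\,dr$. So the trapezoidal rule and \eqref{cga} give
\begin{equation}\label{action}
\begin{aligned}
\mathcal S(m_a)-\mathcal S(m_\beta)&=n\int[S(\bar m)-S(m_\beta)]\,dr-n\beta c_\ga\bar e+O^*(\ga)\\
&=-\beta\bar fn-\beta J(0)\bar e+O^*(\ga).
\end{aligned}
\end{equation}

In $Z^\anti\mu^\anti[\mathcal I]$ we exchange the sum over $\si$ with the integral over $a$. By \eqref{jac}, \eqref{one} and \eqref{tilt},
\[
Z^\anti=\big(1+O^*(\ga)\big)\frac\omega{\sqrt{2\pi}}\int_0^{2L}e^{\mathcal S(m_a)}E_{m_a}\big[e^{q+l};\ |\xi|_*\le L^5\big]\,da,
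\]
where
\[
q(\xi)=\frac\beta2\ip\xi{\sJ\xi}-\frac1{2\omega^2}\ip\xi{g_a}^2,\qquad l(\xi)=\ip{(c_\ga-1)z-\omega^{-2}g_a'}\xi.
\]
By \eqref{dual} and Lemma \ref{dets}, these forms satisfy the assumptions of Lemma \ref{gauss} with $\sA=\sA_a$. The expectation is therefore $\det(1-\sA_a)^{-1/2}(1+O^*(\ga))$.

In the periodic case the two events $|\si\mp m_\beta|_*\le L^5$ are disjoint and have equal weight. Lemma \ref{loc}, \eqref{tilt} and Lemma \ref{gauss} give
\[
Z^\per=2e^{\mathcal S(m_\beta)}\det(1-\sA_\per)^{-1/2}\big(1+O^*(\ga)\big).
\]
Dividing, and using \eqref{action} and Lemma \ref{dets}, we find
\[
Z^\anti/Z^\per=L\omega(2\pi D)^{-1/2}e^{-\beta\bar fn-\beta J(0)\bar e}\big(1+O^*(\ga)\big).
\]
By \eqref{K} this is the claim.\qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{s8}

Propositions \ref{torus} and \ref{ratio}, together with \eqref{long}, give
\begin{equation}\label{rho}
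\varrho=Kn^{1/2}e^{-\beta\bar fn}\big(1+O^*(\ga)\big).
\end{equation}

\subsection{The time between passages}

Let $Y_i$ be the sign of the last good block at or before $i$, and let $\tau=\min\{i\ge1:Y_i\ne Y_0\}$. Put
\[
G(k)=\mu_\ga(\tau>k),\qquad F(k)=\mu_\ga(\tau>k\mid Y_0\ne Y_{-1}).
\]
By stationarity $G(k)-G(k+1)=\varrho F(k)$. By Proposition \ref{mix}(c) and spin flip symmetry, $P_s(\tau>k)$ varies by at most $O(e^{-cn})$ as $s$ ranges over the good states, uniformly in $k$. The block $X_0$ is good when $Y_0\ne Y_{-1}$, and it is good with probability $1-O(e^{-cn})$ under $\mu_\ga$. Hence $F(k)=G(k)+O(e^{-cn})$, that is,
\[
G(k+1)=(1-\varrho)G(k)+O(\varrho e^{-cn}),\qquad G(0)=1.
\]
Solving this recursion we get, uniformly in $k\ge0$ and in good $s$,
\begin{equation}\label{exp}
P_s(\tau>k)=e^{-\varrho k}+O(e^{-cn}).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

(a) Different interfaces contain different passages, so $\rho_\ga\le\ga\varrho$. Call a passage \emph{confirmed} if its last block is followed by $4b$ good blocks of the same sign. These blocks produce a nonzero value of $\Theta$, so each pair of consecutive confirmed passages yields its own interface. By Proposition \ref{mix}(a), unconfirmed passages have density $O(\varrho e^{-cn})$ per block. The ergodic theorem gives
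\begin{equation}\label{rr}
\rho_\ga=\ga\varrho\big(1+O(e^{-cn})\big),
\end{equation}
and (a) follows from \eqref{rho}.

(b) Start the chain from the last block of the large block $i+1$, which is in $\G^+$. By Proposition \ref{mix}(a), whatever the past, $\Theta$ vanishes on five given consecutive large blocks with probability at most $e^{-cn}$. Since $1/\varrho\le e^{Cn}$, there is a constant $C_1$ such that, except with probability $e^{-cn}$, no run of $C_1$ zeros of $\Theta$ starts in the next $2n/\varrho$ blocks. With probability $1-O(e^{-cn})$ we also have $\tau\le n/\varrho$, and the passage ending at $\tau$ is confirmed.

On these events $u_2\le C_1$ and $bu_1=\tau+O(b)$. As $\varrho b\le e^{-cn}$, \eqref{exp} and \eqref{rr} give the law of $u_1$. If the next minus interval starts at $i'$, then $i'+1$ is a stopping time at which $u_1$ and $u_2$ are known. Repeating the argument from there gives the conditional law of $u_3$ and the bound on $u_4$.

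(c) We use Nummelin's splitting \cite{Nummelin}. Suppose that a plus interval starts at $i$, and let $s$ be the last block of the large block $i+1$. If the next $N$ blocks are not all in $\G^+$, we leave $i$ unmarked. If they are, and the last of them is $t$, we mark $i$ with probability $\nu(t)/\hat P^N(s,t)$, using an independent uniform variable.

Given the past, $i$ is marked with probability $\nu(\G^+)\ge1-e^{-cn}$. Given the past and the mark, $t$ has law $\nu/\nu(\G^+)$. Moreover $N$ is a multiple of $b$, and $\theta=1$ on all large blocks from $i-1$ to the one that ends with $t$. The intervals from $i$ on, and the later marks, are therefore functions of the chain started from $t$ and of fresh uniform variables. This is the renewal property.\qed

\subsection{Proof of Theorem \ref{T3}}

Let $k=\lceil1/\varrho\rceil$. By definition, $\beta n(p_\ga-p_\ga^+)$ is the exponential decay rate, per block, of the probability that $\Theta\ge0$ on a long interval. We use \eqref{exp} and Proposition \ref{mix}(a) in both directions.
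\begin{itemize}
\item From any $s\in\G^+$, the chain avoids $\G^-$ for $k$ steps and ends in $\G^+$ with probability $e^{-1}+O(e^{-cn})$.
\item From any state, the next $k+6b$ blocks contain three consecutive large blocks with $\theta=-1$, except with probability $e^{-1}+O(e^{-cn})$.
\end{itemize}
Iterating these two bounds shows that the rate is $\varrho(1+O(e^{-cn}))$. With \eqref{rr} this proves the first formula.

For the second, apply \eqref{exp} to $n$ successive passages. Starting from a good state, the number of passages completed in $k$ steps is then Poisson with mean $1$, up to $O(e^{-cn})$ in total variation. Let $\nu^-$ be the spin flip of $\nu$, let $k'=M+k+N$, and put $\chi(s)=P^M(s,\G^+)-P^M(s,\G^-)$. By Proposition \ref{mix}(a) and (c), for every state $s$,
\[
P^{k'}(s,\cdot)=\frac{\nu+\nu^-}2+e^{-2}\chi(s)\,\frac{\nu-\nu^-}2+O(e^{-cn})
\]
in total variation. Also $\frac12(\nu-\nu^-)(\chi)=1+O(e^{-cn})$.

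Thus, on signed measures of total mass zero, $P^{k'}$ is within $O(e^{-cn})$ of $e^{-2}$ times a rank one projection of bounded norm. The resolvent of the latter operator at $z$ is bounded by $C/\dist(z,\{0,e^{-2}\})$. So $P^{k'}$ has on this space one eigenvalue $e^{-2}+O(e^{-cn})$, and all the others are $O(e^{-cn})$. Hence $|\Lambda_1/\Lambda_0|^{k'}=e^{-2}+O(e^{-cn})$, and \eqref{rr} concludes the proof.\qed

\section{Proof of Theorem \ref{T1}}\label{s9}

We adapt the construction of Comets, Fern\'andez and Ferrari \cite{CFF}. Here the long memory is in the field to the right, not in the spins to the left. In this section constants depend on all the parameters, but not on $h$.

Let $s_i$ and $\mathbf h_i$ be the spins and the fields in the $i$-th large block. The transfer matrices between large blocks have entries bounded above and below. By Birkhoff's contraction theorem for positive matrices, the DLR measure is unique and makes $(s_i)$ a Markov chain. Its transition probability from $s_i=s$ to $s_{i+1}=t$ is a continuous function
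\[
p(s,t\mid\mathbf h_{i+1},\mathbf h_{i+2},\dots)\ge\epsilon>0,
\]
which varies by at most $Ce^{-ck}$ when its first $k$ field arguments are kept fixed.

Put $p_{-1}=0$ and $p_0=\epsilon$. For $k\ge1$ let $p_k(s,t\mid\mathbf h_{i+1},\dots,\mathbf h_{i+k})$ be the infimum of $p$ over the remaining fields. Let $a_k$ be the infimum of $\sum_tp_k$ over $s$ and the fields. Then $p_k\uparrow p$, $a_0>0$ and $1-a_k\le Ce^{-ck}$.

Let $U_i$ be i.i.d.\ uniform variables in $[0,1)$, independent of $h$, and set $k_i=\min\{k:U_i<a_k\}$. Divide $[0,1)$ into consecutive intervals of lengths $(p_k-p_{k-1})(s_i,t)$, ordered first by $k$ and then by $t$. Let $s_{i+1}$ be the label $t$ of the interval containing $U_i$. Then $s_{i+1}$ is a function of $U_i,s_i,\mathbf h_{i+1},\dots,\mathbf h_{i+k_i}$, and of $U_i$ alone if $k_i=0$. Almost surely $k_i=0$ for infinitely many negative $i$, so this rule determines all the $s_i$. Given $h$, their law is the DLR measure.

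Let $r_i=\sup_{j<i}(j+k_j-i)^+$. We mark $i$ if
\[
\text{a plus interval starts at }i,\qquad r_{i+1}=0,\qquad k_{i+1}=0.
\]
The first two conditions together are an event determined by $(U_j,\mathbf h_{j+1})_{j\le i}$. On this event the intervals and marks to the left of $i$ are determined by the same variables. If $i$ is marked, then $\theta_{i-1}=\theta_i=\theta_{i+1}=1$, and the spins $s_j$, $j\ge i+2$, depend only on $(U_j,\mathbf h_{j+1})_{j\ge i+1}$. So do the $r_j$, $j\geq i+2$, and hence the intervals from $i$ on and the later marks. The only condition imposed on these variables is $k_{i+1}=0$. The two families of variables are independent when $h$ is fixed, and also when $h$ is i.i.d. This proves the renewal property in (a) and (b).

It remains to bound the gaps between marks. The sequence $r_{i+1}=(\max(r_i,k_i)-1)^+$ is a stationary Markov chain which does not involve $h$. For small $\lambda>0$,
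\[
E[e^{\lambda r_{i+1}}\mid r_i]\le e^{-\lambda}e^{\lambda r_i}+C,
\]
and $0$ can be reached from every state. So the return times to $0$ have exponential tails. Given $r_i=0$, with probability at least $\epsilon^7$ we have $k_i=\dots=k_{i+6}=0$ and
\[
(\theta_{i+1},\dots,\theta_{i+6})=(-1,-1,-1,1,1,1).
\]
Then $i+5$ is marked. These events depend only on the $U_j$. Hence the marks are unbounded in both directions and their gaps have uniform exponential tails.\qed

\appendix

\section{Coarse graining and proof of Proposition \ref{stab}}\label{aA}

Let $\Lambda$ be an interval of at most $L$ blocks. For $m\in[-1,1]^\Lambda$, extended by the boundary values, put
\[
F(m)=\ga\sum_{x\in\Lambda}W(m_x)+\frac\ga2\sum_{\{x,y\}\cap\Lambda\ne\emptyset}J_\ga(x,y)(m_x-m_y)^2.
\]
Let $\hat\si$ be obtained by averaging $\si$ over consecutive groups of $\sqrt n$ sites in $\Lambda$. It takes $e^{o(n)}$ values and has the same cell averages as $\si$. There is a factor $\mathcal N$, depending on the boundary values only through their squares, such that for every $m$
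\begin{equation}\label{LP}
Z\ge\mathcal Ne^{-\beta nF(m)},\qquad Z[\hat\si=m]\le\mathcal Ne^{-\beta nF(m)+o(n)}.
\end{equation}
Here $Z$ is the partition function and $Z[\,\cdot\,]$ its restriction to an event. The first bound is Jensen's inequality for independent spins with means $m_x$. For the second, replacing $\si$ by $\hat\si$ changes each $V_x$ by $O(n^{-1/2})$ and the energy by $O(L\sqrt n)$, and at most $\exp\sum_xS(m_x)$ configurations have $\hat\si=m$.

We write $J_\ga m$ for the function $x\mapsto\sum_yJ_\ga(x,y)m_y$. If $|m|\le1$, its increments between neighboring sites are $O(\ga)$.

\subsection{Proof of (a)}

We have $F(m)\ge\ga\sum_{x\in\Lambda}e_x$, where
\[
e_x=W(m_x)+\frac14\sum_yJ_\ga(x,y)(m_x-m_y)^2\ge c(|m_x|-m_\beta)^2+\frac14\big(m_x-(J_\ga m)_x\big)^2.
\]
Suppose that $\ga\sum e_x\le\varepsilon$ in some block. Then $\ga\sum(|J_\ga m|-m_\beta)^2\le C\varepsilon$ there. For small $\varepsilon$, the bound on the increments forces $J_\ga m$ to have constant sign in the block, so $\ga\sum(m_x\mp m_\beta)^2\le C\varepsilon$ for that sign. If $C\varepsilon\le\delta\zeta^2$, the block is good.

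Thus $j$ bad blocks imply $F(\hat\si)\ge cj$. The constant profile $m_\beta$ has $F\le C$ for every boundary condition. Now apply \eqref{LP}.

\subsection{Proof of (b)}

In this subsection $C_0$ denotes constants that do not depend on $\delta$. Choose $\zeta'\in(\zeta,2\zeta)$ with $\kappa\zeta'<\zeta$. Replace $s,t$ by their cell averages $s^\delta,t^\delta$, which take values in $I$. This changes each $V_x$ by at most $C_0\delta$, and each Boltzmann weight by at most a factor $e^{C_0\delta n}$.

Let $m$ have boundary values $s^\delta$ and $\pm t^\delta$, and extend it further by $m_\beta$ on the left and by $\pm m_\beta$ on the right. Let $\Phi m_x$ be the point of $I$ nearest to $|m_x|$. Then $\Phi m$ has boundary values $s^\delta,t^\delta$. Put
\[
\Delta(m)=F(m)-F(\Phi m),\qquad d_x=\dist(|m_x|,I),\qquad\epsilon_x=\operatorname{sign}m_x,
\]
with $\operatorname{sign}0=1$. We have $W(m_x)-W(\Phi m_x)\ge d_x^2/C_0$. Moreover $(m_x-m_y)^2-(\Phi m_x-\Phi m_y)^2$ is nonnegative, and it is at least $4|m_xm_y|$ if $\epsilon_x\ne\epsilon_y$. Since $1\le C_0(|m_xm_y|+d_x^2+d_y^2)$, and interacting pairs outside $\Lambda$ have equal signs,
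\[
\ga\sum_{x\in\mathbb Z}d_x^2+\ga\sum_{x\in\mathbb Z}\big(1-\epsilon_x(J_\ga\epsilon)_x\big)\le C_0\Delta(m).
\]
The increments of $J_\ga\epsilon$ are $O(\ga)$, so $1-|J_\ga\epsilon|\le C_0\sqrt\Delta$ everywhere. Far to the left $J_\ga\epsilon=1$. If $\Delta$ is small, $J_\ga\epsilon$ therefore cannot change sign, and the right boundary value must be $+t^\delta$. In that case
\[
|J_\ga m-J_\ga\Phi m|\le J_\ga d+(1-J_\ga\epsilon)\le C_0\sqrt\Delta,
\]
while $J_\ga\Phi m$ takes values in $I$.

So there is $\Delta_0>0$, independent of $\delta$, with the following property. If $\Delta(m)<\Delta_0$, then the right boundary value is $+t^\delta$ and $\dist(J_\ga m,I)\le(\zeta'-\zeta)/2$ everywhere.

We now apply the second bound in \eqref{LP} to $m$ and the first to $\Phi m$. For either boundary condition $(s,\pm t)$, the configurations with $\Delta(\hat\si)\ge\Delta_0$ have total weight at most
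\[
e^{-\beta\Delta_0n+C_0\delta n+o(n)}Z_k(s,t).
\]
Choose $\delta$ with $C_0\delta<\min\{\beta\Delta_0/2,(\zeta'-\zeta)/4\}$. This proves $Z_k(s,-t)\le e^{-cn}Z_k(s,t)$. It also proves that $|V_x-m_\beta|\le\zeta'$ for all $x\in\Lambda$, with $\mu_k^{s,t}$-probability at least $1-e^{-cn}$.

On that event $|\tilde\si_x-m_\beta|\le\kappa\zeta'$ by \eqref{kappa}. By Lemma \ref{conc}, all cell averages of $\si-\tilde\si$ are at most $\zeta-\kappa\zeta'$ in absolute value, except with probability $e^{-cn}$. Then all blocks are in $\G^+$.\qed

\section{The instanton and proof of Lemma \ref{loc}}\label{aB}

The spectral gap in the next lemma is known \cite{DOPT1}. We include the short proof of the form that we need.

\begin{lemma}\label{spec}
The eigenspace of $A$ for the eigenvalue $1$ is spanned by $\psi$, and $\|A-\Pi\|<1$. The operator $A-A_0$ is of trace class. Moreover
\begin{equation}\label{series}
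\log D=-\sum_{k\ge1}\frac1k\big[\tr(A^k-A_0^k)-1\big],
\end{equation}
where the terms decay exponentially and, with $r_{k+1}=r_1$,
\begin{equation}\label{loops}
\tr(A^k-A_0^k)=\beta^k\int\prod_{i=1}^kJ(r_i-r_{i+1})\Big[\prod_{i=1}^kv(r_i)-v_\beta^k\Big]dr_1\cdots dr_k.
\end{equation}
\end{lemma}

\begin{proof}
The operator $f\mapsto\mathbf 1_{[j,j+1]}\,J*f$ is a compression of the convolution with $J$ on a circle of length $5$. It is of trace class, because $J\in C^2$ has summable Fourier coefficients. Since $\sqrt v-\sqrt{v_\beta}$ decays exponentially, $A-A_0$ is of trace class. The essential spectrum of $A$ is thus contained in $[-\beta v_\beta,\beta v_\beta]$.

Differentiating \eqref{inst} gives $A\psi=\psi$. Therefore
\[
\ip f{(1\mp A)f}=\frac12\iint A(r,r')\psi(r)\psi(r')\Big[\frac f\psi(r)\mp\frac f\psi(r')\Big]^2dr\,dr'\ge0.
\]
If $Af=\pm f$, then $f$ is continuous and the bracket vanishes whenever $J(r-r')>0$. As $J$ is positive on some interval, $f/\psi$ is constant, and it is zero if $Af=-f$. This proves the first two claims.

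Formula \eqref{series} is the expansion of the logarithm of the determinant, with $(A-\Pi)^k=A^k-\Pi$. Its terms decay exponentially because $A-\Pi$ and $A_0$ have norm less than $1$ and differ by an operator of trace class. Formula \eqref{loops} is the integral of a continuous kernel along the diagonal.
\end{proof}

\noindent{\bf Proof of Lemma \ref{loc}.} Apply Lemma \ref{conc} with $j=N$ and $y=L/\sqrt N$ to the real and imaginary parts of each Fourier mode. With probability $1-O(n^{-\infty})$,
\begin{equation}\label{noise}
|\si-\tilde\si|_*^2\le2L^2\tr B\le CL^3.
\end{equation}
We assume this, together with the typical event of Proposition \ref{torus}. Put $V(r)=\ga\sum_yJ(r-\ga y)\si_y$. This function is uniformly Lipschitz, and $V(\ga x)=V_x+O(\ga)$. By \eqref{dual} and \eqref{noise},
\begin{equation}\label{approx}
V=J*\tanh(\beta V)+O(\varepsilon),\qquad\varepsilon=\ga^{1/2}L^2.
\end{equation}
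By the choice of $\delta$, $|V(r)\mp m_\beta|\le2\zeta$ whenever all the blocks within range of $r$ are in $\G^\pm$.

In the periodic case, \eqref{kappa} and \eqref{approx} give $\|V\mp m_\beta\|_\infty\le C\varepsilon$.

In the antiperiodic case, $V$ has a zero $a_0$ near the passage from minus to plus. We move the origin to $a_0$. Then $V(0)=0$, and
\[
|V(r)\mp m_\beta|\le2\zeta\qquad\text{for }M_1\le\pm r\le L-M_1,
\]
with $M_1$ a constant. After enlarging $M_1$, the same is true of $\bar V=\beta^{-1}\operatorname{artanh}\bar m_L$, which also solves \eqref{approx}. We claim that $w=V-\bar V$ satisfies $\|w\|_\infty\le C\varepsilon$.

Suppose not, and take a sequence $n\to\infty$ along which $\|w\|_\infty/\varepsilon\to\infty$. We have
\begin{equation}\label{lin}
w=J*(\vartheta w)+O(\varepsilon),\qquad\vartheta=\beta\int_0^1\cosh^{-2}(\beta\bar V+\beta tw)\,dt,
\end{equation}
and $\vartheta\le\kappa$ for $M_1\le|r|\le L-M_1$. By \eqref{contr},
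\begin{equation}\label{decay}
|w(r)|\le C\kappa^{|r|}\|w\|_\infty+C\varepsilon\qquad\text{for }|r|\le L/2.
\end{equation}
Along a subsequence, $\tanh(\beta V)$ converges locally uniformly to a solution of \eqref{inst}. By \eqref{contr} this solution tends to $\pm m_\beta$ at $\pm\infty$. It vanishes at $0$, so it is $\bar m$. Hence $\vartheta\to\beta v$ locally uniformly.

By \eqref{lin}, along a further subsequence $w/\|w\|_\infty$ converges locally uniformly to a solution of $w_\infty=\beta J*(vw_\infty)$. By \eqref{decay}, $w_\infty$ decays exponentially. It is not zero, since \eqref{decay} also shows that $|w|$ attains its maximum in a fixed bounded set. Lemma \ref{spec} then says that $\sqrt v\,w_\infty$ is a nonzero multiple of $\psi>0$. This contradicts $w_\infty(0)=0$ and proves the claim.

We conclude that $\|\tilde\si-m\|_\infty\le C\varepsilon$, with $m=\pm m_\beta$ in the periodic case and $m=m_{a_0}$ in the antiperiodic one. As $B\le1$, we get $|\tilde\si-m|_*\le C\sqrt N\varepsilon=CL^{5/2}$. With \eqref{noise} this proves the lemma.\qed

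\section{Gaussian replacement and proof of Lemma \ref{gauss}}\label{aC}

We use a multiplicative form of Lindeberg's method. Let $R\in\{L^5/2,L^5\}$. Let $\chi=\chi_0(|\xi|_*^2/R^2)$, where $0\le\chi_0\le1$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Put
\[
G_0=\chi q-(1-\chi)R^3,\qquad G_1=\chi l,\qquad\Psi=e^{G_0+G_1}.
\]
Then $G_0$ is even and $G_1$ is odd. Since $q$ and $q+l$ exceed $-R^3$ when $|\xi|_*\le2R$,
\begin{equation}\label{sand}
e^{q+l}\mathbf 1_{|\xi|_*\le R}\le\Psi\le e^{q+l}\mathbf 1_{|\xi|_*\le2R}+e^{-R^3},
\end{equation}
and the same holds for $e^{G_0}$ with $l=0$.

In the variable $B^{1/2}\xi$, the derivatives of order at most $6$ of $G_0$ have Euclidean operator norm $O^*(1)$, and those of $G_1$ have norm $O^*(\ga^{1/2})$. By \eqref{B}, the columns of $B^{1/2}$ have length $O(\ga^{1/2})$. This has three consequences, valid on all of $\mathbb R^N$.
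\begin{itemize}
\item Each partial derivative of $\Psi$ of order $j\le6$ is $O^*(\ga^{j/2})\Psi$.
\item $\partial_x^3\Psi=\partial_x^3e^{G_0}+O^*(\ga^2)\Psi$.
\item Changing one coordinate by $y$ changes $\Psi$ by a factor at most $e^{|y|}$.
\end{itemize}

Let $E_t$ be the expectation for independent coordinates, where the $x$-th has the law of $\xi_x$ with probability $t$ and the law $N(0,v_x)$ with probability $1-t$. Put $\Xi(t)=E_t\Psi$. Let $D_x$ denote integration of the $x$-th coordinate against the difference of these two laws. It annihilates polynomials of degree at most $2$, and
\[
\Xi'=\sum_xE_tD_x\Psi,\qquad\Xi''=\sum_{x\ne y}E_tD_xD_y\Psi.
\]
We expand to third order at $0$ in the coordinates involved. By the first and third properties above,
\[
|E_tD_x\Psi|\le O^*(\ga^{3/2})\,\Xi(t),\qquad|E_tD_xD_y\Psi|\le O^*(\ga^3)\,\Xi(t).
\]
Since $N=O^*(\ga^{-1})$, it follows that $\Xi(t)\le2\Xi(0)$ and $|\Xi''(t)|\le O^*(\ga)\Xi(0)$ on $[0,1]$.

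At $t=0$ we expand one order further and use the second property:
\[
E_0D_x\Psi=\tfrac16E[\xi_x^3]\;E_0\big[\partial_x^3e^{G_0}\big|_{\xi_x=0}\big]+O^*(\ga^2)\,\Xi(0).
\]
The first term vanishes, because $\partial_x^3e^{G_0}$ is odd and the Gaussian law is symmetric. Hence $\Xi'(0)=O^*(\ga)\Xi(0)$, and
\[
\Xi(1)=\Xi(0)\big(1+O^*(\ga)\big),\qquad\Xi(0)=E_0[e^{G_0}\cosh G_1]=E_0[e^{G_0}]\big(1+O^*(\ga)\big).
\]

It remains to remove the cutoff. We have $E_0e^q=\det(1-\sA)^{-1/2}$, and by Jensen's inequality this is at least $e^{-CL^2}$. The Gaussian law tilted by $e^q$ has covariance of bounded norm. By \eqref{B}, under this law $e^{c|\xi|_*^2}$ has mean at most $e^{CL}$, so the event $|\xi|_*>R$ has probability at most $e^{CL-cR^2}$. By \eqref{sand} with $l=0$, $E_0e^{G_0}=E_0e^q\,(1+O(n^{-\infty}))$.

Thus $E\Psi=\det(1-\sA)^{-1/2}(1+O^*(\ga))$ for both values of $R$. The left inequality in \eqref{sand} with $R=L^5$ and the right one with $R=L^5/2$ prove the lemma.\qed

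\section{Determinants and proof of Lemma \ref{dets}}\label{aD}

Let $A_L$ and $\Pi_L$ be the operators on $L$-antiperiodic functions on $\mathbb R$ obtained from $A$ and $\Pi$ by replacing $\bar m$ with $\bar m_L$. Thus $\Pi_L=\|\psi\|^{-2}\psi_L\otimes\psi_L$, with $\psi_L=\bar m_L'/\sqrt{1-\bar m_L^2}$ and the scalar product taken over one period. Let $A_{0,L}$ be $A_0$ acting on $L$-periodic functions. Its norm is $\beta v_\beta$.

We first bound $\|A_L-\Pi_L\|$. Let $f$ be antiperiodic with norm $1$. Choose $p\in[L/3,2L/3]$ with $\int_{p-1}^{p+1}f^2\le C/L$, and put $\tilde f=f\mathbf 1_{[p-L,p]}$. On this interval $\bar m_L-\bar m$ and $\psi_L-\psi$ are $O(e^{-cL})$, and the interaction across $p$ contributes $O(1/L)$. Hence
\[
\ip f{(A_L-\Pi_L)f}=\ip{\tilde f}{(A-\Pi)\tilde f}+O(1/L).
\]
By Lemma \ref{spec}, $\|A_L-\Pi_L\|\le1-c$.

Identify a matrix $\sA$ with the kernel equal to $n\sA_{xy}$ on the square of side $\ga$ at $(\ga x,\ga y)$. This preserves the nonzero spectrum. After a translation by $a$, the kernels of $\sA_a$ and $A_L-\Pi_L$ are bounded and differ by $O(\ga)$ uniformly. So the two operators have Hilbert--Schmidt norm $O(L)$, and their distance in that norm is $O(L\ga)$. Therefore $\|\sA_a\|\le1-c$, and
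\[
\big|\tr\sA_a^k-\tr(A_L-\Pi_L)^k\big|\le O^*(\ga)\,k(1-c)^k.
\]
For $k=1$ this follows by integrating along the diagonal, and for $k\ge2$ by telescoping. The same estimates hold for $\sA_\per$ and $A_{0,L}$. Consequently
\begin{equation}\label{last}
\log\frac{\det(1-\sA_a)}{\det(1-\sA_\per)}=-\sum_{k\ge1}\frac1k\big[\tr(A_L-\Pi_L)^k-\tr A_{0,L}^k\big]+O^*(\ga).
\end{equation}

Fix a small $\epsilon>0$. The terms with $k>\epsilon L$ contribute $O(n^{-\infty})$, both here and in \eqref{series}. Let $k\le\epsilon L$. Since $A_L\psi_L=\psi_L+O(e^{-cL})$ and $\|\psi_L\|=\|\psi\|+O(e^{-cL})$,
\[
\tr(A_L-\Pi_L)^k=\tr A_L^k-1+O(C^ke^{-cL}).
\]
A closed chain of $k$ steps of length at most $1$ cannot wind around the circle, so the antiperiodic sign does not enter these traces. Comparison with \eqref{loops} gives
\[
\tr A_L^k-\tr A_{0,L}^k=\tr(A^k-A_0^k)+O(C^ke^{-cL}).
\]
If $\epsilon$ is small enough, these errors sum to $O(n^{-\infty})$. By \eqref{series}, the right side of \eqref{last} is $\log D+O^*(\ga)$.\qed

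\end{document}
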